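# Critical multiplicative chaos of the Brownian loop soup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aïdékon, Berestycki, Jego and Lupu constructed the multiplicative chaos of the planar Brownian loop soup for every intensity $\theta>0$ and every thickness $a<2$. We extend their theorem to the critical thickness $a=2$, for every intensity. We show that the critical limit commutes with the removal of the ultraviolet cutoff. The limit is a conformally covariant, non-atomic measure of dimension zero. We determine its truncated mean and its local decay. We also show that the martingale of the four authors has Seneta–Heyde norming $\log K$, rather than the $\sqrt{\log K}$ suggested by Gaussian theory.

## 1. Introduction

Let $D\subset\mathbb C$ be a bounded simply connected domain, with conformal radius $\mathrm{CR}(z)$ seen from $z$. Let $\mathcal L$ be a Brownian loop soup in $D$ of intensity $\theta>0$, normalised as in [ABJL]. Kill each loop $\wp$ independently with probability $1-e^{-KT(\wp)}$, where $T$ denotes duration.

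For $a\in(0,2)$, let $\mathcal M_a^K$ be the measure on $a$-thick points of the killed loops defined in [ABJL]. It is the sum, over finite sets of killed loops, of the Brownian chaos of their intersection.

### Previous results

The main theorem of [ABJL] states that, for $a\in(0,2)$,
$$(\log K)^{-\theta}\mathcal M_a^K\to\mathcal M_a\ \text{ in probability},\qquad \mathbb E\,\mathcal M_a(dz)=\frac{a^{\theta-1}\,\mathrm{CR}(z)^a}{2^\theta\,\Gamma(\theta)}\,dz.\tag{1.1}$$
The limit is non-degenerate, determined by the soup, conformally covariant and of carrying dimension $2-a$. Jego, Lupu and Qian [JLQ] studied these subcritical measures further, notably as $a\to0$.

At $a=2$, two cases were known.

- Jego [J] constructed the critical chaos of a single Brownian path.
- For $\theta=1/2$, $\mathcal M_a$ is a multiple of the hyperbolic cosine of the Gaussian free field [ABJL, Theorem 1.5]. The theorem of Aru, Powell and Sepúlveda [APS] then identifies the limit of $\mathcal M_a/(2-a)$ in terms of critical Gaussian chaos [DRSV1, DRSV2]. For fine properties and tails of critical Gaussian chaos, see [BKNSW, W].

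To my knowledge, no critical measure has been constructed for any other intensity. The statements below that involve $K$ appear to be new even for $\theta=1/2$.

### New results

Convergence of measures means weak convergence on $\overline D$.

**Theorem 1.** For every $\theta>0$ there are finite random measures $\mathcal M_*^K$ ($K>0$) and $\mathcal M_*$ on $D$ such that, in probability,
$$\frac{\mathcal M_a^K}{2-a}\xrightarrow[a\uparrow2]{}\mathcal M_*^K,\qquad \frac{\mathcal M_*^K}{(\log K)^\theta}\xrightarrow[K\to\infty]{}\mathcal M_*,\qquad \frac{\mathcal M_a}{2-a}\xrightarrow[a\uparrow2]{}\mathcal M_*.$$
Moreover, $(2-a)^{-1}(\log K)^{-\theta}\mathcal M_a^K\to\mathcal M_*$ in probability when $a\uparrow2$ and $K\to\infty$ at arbitrary relative speeds.

Let $\psi_z:D\to\mathbb D$ be conformal with $\psi_z(z)=0$. Let $N_n(z)$ be the number of crossings by $\mathcal L$ from $\{|\psi_z|\le e^{-n-1}\}$ to $\{|\psi_z|\ge e^{-n}\}$.

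**Theorem 2.**

1. Almost surely $\mathcal M_*$ charges every non-empty open subset of $D$. We have $\mathbb E[\mathcal M_*(D)^q]<\infty$ for $0<q<1$. For every non-empty open $A\subset D$,
$$\mathbb E[\mathcal M_*(A)\wedge t]\sim\frac{\log t}{4\Gamma(\theta)}\int_A\mathrm{CR}(z)^2\,dz\qquad(t\to\infty).\tag{1.2}$$
2. $\mathcal M_*$ is a measurable function of the soup alone.
3. If $\psi:D\to\widetilde D$ is conformal and $\widetilde D$ is bounded, then $\big(\psi(\mathcal L),\psi_*(|\psi'|^4\mathcal M_*)\big)$ has the law of the soup in $\widetilde D$ together with its critical measure.
4. Almost surely, $\mathcal M_*$-almost every $z$ lies on infinitely many loops, satisfies $N_n(z)=2n^2+O(n^{3/2+\varepsilon})$ for every $\varepsilon>0$, and satisfies
$$\mathcal M_*(D(z,r))=\exp\big(-|\log r|^{1/2+o(1)}\big)\qquad(r\to0).$$
In particular, $\mathcal M_*$ has no atoms and is carried by a set of Hausdorff dimension $0$.

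The proof of (1.1) rests on the martingale [ABJL, Proposition 3.4]
$$\mathfrak m_a^K(dz)=\frac{\mathrm{CR}(z)^ae^{-aC_K(z)}}{a^{1-\theta}}\,dz+\int_0^a\frac{\mathrm{CR}(z)^{a-\alpha}e^{-(a-\alpha)C_K(z)}}{(a-\alpha)^{1-\theta}}\,\mathcal M_\alpha^K(dz)\,d\alpha .$$
Here $C_K(z)=2\pi\int_0^\infty(1-e^{-Kt})p_D(t,z,z)\,dt$, where $p_D$ is the Dirichlet heat kernel of $\Delta$. The formula involves only subcritical measures, so it makes sense at $a=2$.

**Theorem 3.** For every $f\in C_c(D)$, as $K\to\infty$,
$$(\log K)\,\mathfrak m_2^K(f)\to2^{\theta+1}\Gamma(\theta+1)\,\mathcal M_*(f)\quad\text{in probability.}$$

### Method

We use a truncated second moment [B] with two barriers, as in [J] and the Gaussian work on which it builds. The use of a Ray–Knight theorem for local times of circles also comes from Jego's work.

The main point here is the choice of truncation. We constrain only the loops passing through $z$, and only their local times on the circles $|\psi_z|=e^{-n}$. These local times form a time-inverted squared Bessel process that does not depend on $\theta$. Constraints at two points become exactly independent once finitely many excursions are known. The killing enters through an increasing weight, which the FKG inequality controls uniformly in $K$.

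## 2. Setting and moment formulas

### 2.1 Notation

Fix an arbitrary $\kappa\in(0,1/2)$. Unless stated otherwise, $a,a'\in[1,2)$, $L,M\ge1$, and constants $c,C$ depend only on $\theta,D,\kappa$. Put
$$d=\operatorname{diam}D,\qquad\Lambda=\max(1,\log K),\qquad \nu_a^K=\frac{\mathcal M_a^K}{(2-a)\Lambda^\theta}.$$

Let $g(x,y)=-\log|\psi_x(y)|$, which is $2\pi$ times the Green function. By domain monotonicity, $g(x,y)\le\log(d/|x-y|)$. Let $\mu^{x,y}$ be the Brownian path measure from $x$ to $y$ in $D$, normalised to have mass $g(x,y)$. Then $C_K(z)=\mu^{z,z}(1-e^{-KT})$. Standard heat kernel bounds give $C_K\le C\Lambda$, and $C_K/\log K\to1/2$ locally uniformly.

"FKG" refers to the inequality $\mathbb E[FF']\le\mathbb EF\,\mathbb EF'$ for non-negative functions of a Poisson process, with $F$ increasing and $F'$ decreasing [Ja, Lemma 2.1].

Call $g(z,x)$ the *level* of $x$ seen from $z$, and let $U_m(z)=\{g(z,\cdot)>m\}$. An excursion from $z$ is *$m$-small* if it stays in $U_m(z)$, and *$m$-large* otherwise. For integers $n\ge1$, define
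$$\ell_n^z(\wp)=\liminf_{j\to\infty}\frac j2\int_0^{T(\wp)}\mathbf 1_{\{|g(z,\wp_t)-n|<1/j\}}\,|\nabla g(z,\cdot)|^2(\wp_t)\,dt,\qquad \ell_n(z)=\sum_{\wp\in\mathcal L,\ \wp\ni z}\ell_n^z(\wp).$$

We discard the Lebesgue-null set of pairs with $g(z,z')\in\mathbb N$. Then, in every concatenation below, only finitely many pieces come near a given level set, and for each piece the lower limit is almost surely a limit. So $\ell_n^z$ is additive over pieces.

### 2.2 Results quoted from [ABJL]

Let $\Xi_\alpha^z$ be the loop obtained by concatenating a Poisson process of excursions of intensity $\alpha\mu^{z,z}$. Let $\Sigma_n=\{x\in(0,1]^n:\sum x_i=1\}$, with $dx=dx_1\cdots dx_{n-1}$.

The following formulas hold for $a,a'\in(0,2)$. They apply to every measurable $F\ge0$ that is invariant under reordering the excursions of a loop away from the distinguished points. Loops added on the right are independent of $\mathcal L$.

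**(Q1)** [ABJL, Lemma 5.3]. With independent $\wp_i=\Xi^z_{ax_i}$,
$$\mathbb E[F(z,\mathcal L)\mathcal M_a^K(dz)]=\frac{\mathrm{CR}(z)^a}a\sum_{n\ge1}\frac{\theta^n}{n!}\int_{\Sigma_n}\frac{dx}{\prod x_i}\,\mathbb E\Big[\prod_i(1-e^{-KT(\wp_i)})\,F(z,\mathcal L\cup\{\wp_i\}_i)\Big]dz.$$

**(Q2)** [ABJL, Lemma 6.4]. With $g=g(z,z')$, the measure $\mathbb E[F(z,z',\mathcal L)\mathcal M_a^K(dz)\mathcal M_{a'}^K(dz')]$ has density
$$\begin{aligned}&\frac{\mathrm{CR}(z)^a\mathrm{CR}(z')^{a'}}{aa'}\sum_{n,n'\ge1}\sum_{l=0}^{n\wedge n'}\frac{\theta^{n+n'-l}}{l!\,(n-l)!\,(n'-l)!}\int_{\Sigma_n\times\Sigma_{n'}}\frac{dx\,dx'}{\prod x_i\prod x_i'}\\&\qquad\times\sum_{k_1,\dots,k_l\ge1}\prod_{i=1}^l\frac{(aa'x_ix_i'g^2)^{k_i}}{k_i!\,(k_i-1)!}\ \mathbb E\Big[\prod_{\wp\in\mathcal C}(1-e^{-KT(\wp)})\,F(z,z',\mathcal L\cup\mathcal C)\Big].\end{aligned}$$
The collection $\mathcal C$ contains $l$ *common loops*. The $i$-th is made of $\Xi^z_{ax_i}$, $\Xi^{z'}_{a'x_i'}$ and $2k_i$ *bridges* of law $\mu^{z,z'}/g$. The other loops of $\mathcal C$ are $\Xi^z_{ax_i}$ for $l<i\le n$ and $\Xi^{z'}_{a'x_i'}$ for $l<i\le n'$. All pieces are independent.

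**(Q3)** [ABJL, Theorem 1.8]. If $x_1>x_2>\cdots$ is a Poisson–Dirichlet$(\theta)$ partition of $1$, then
$$\mathbb E[F(z,\mathcal L)\mathcal M_a(dz)]=\mathbb E\big[F(z,\mathcal L\cup\{\Xi^z_{ax_i}\}_i)\big]\,\mathbb E\mathcal M_a(dz).$$

**(Q4)** [ABJL, Theorems 1.1 and 8.4]. Items 2 and 3 of Theorem 2 hold for $\mathcal M_a$, with exponent $2+a$ in place of $4$.

The variables $\ell_n(z)$ depend only on the occupation measures of the individual loops, so they have the required invariance at every point. Crossing numbers around $z$ have it at $z$, and we use them only in (Q1) and (Q3).

### 2.3 Resummation

Let $\theta_j$ be the coefficient of $s^j$ in $(1-s)^{-\theta}$, and put $w(j)=j\theta_j$. Then $w(0)=0$, $w$ is increasing, and $w(j)\sim j^\theta/\Gamma(\theta)$. For positive integers $j_i$ with sum $j$, we use the identities
$$\int_{\Sigma_r}\prod_iy_i^{j_i-1}dy=\frac{\prod_i(j_i-1)!}{(j-1)!},\qquad \sum_{r\ge1}\frac{\theta^r}{r!}\sum_{j_1+\dots+j_r=j}\frac1{j_1\cdots j_r}=\theta_j.\tag{2.1}$$
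The second follows by expanding $\exp(-\theta\log(1-s))$.

Let $\xi$ be a Poisson process of intensity $a\mu^{z,z}$. Independently give each excursion a uniform *label* in $[0,1]$, and *mark* it with probability $1-e^{-KT}$. Let $J_x$ count the marked excursions with label at most $x$. It is Poisson with mean $axC_K(z)$. Set
$$V_x=w(J_x)/x\quad(0<x\le1),\qquad V_0=1.$$
These are increasing functions of $\xi$. With $v(x)=x^{(\theta\wedge1)-1}$ for $x>0$ and $v(0)=1$, Poisson moment bounds give
$$\mathbb EV_x\le C\Lambda^\theta v(x),\qquad \mathbb EV_1^2\le C\Lambda^{2\theta}.\tag{2.2}$$

For two points, consider parameters $p=(l;\,k_1,\dots,k_l;\,x_0,\dots,x_l;\,x_0',\dots,x_l')$ with $l\ge0$, $k_i\ge1$ and $\sum x_i=\sum x_i'=1$. Put $k=\sum k_i$.

Let $\omega_0$ be the unit mass at $x_0=1$. For $l\ge1$, let $\omega_l$ be the sum of Lebesgue measure on the simplex and Lebesgue measure on its face $\{x_0=0\}$. With counting measure on the discrete parameters, define
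$$\Pi(dp)=\frac{\theta^l}{l!}\prod_{i=1}^l\frac{(x_ix_i')^{k_i-1}}{k_i!\,(k_i-1)!}\ \omega_l(dx)\,\omega_l(dx').$$
By (2.1), the image of $\mathbf 1_{\{l\ge1\}}\Pi$ under $p\mapsto(k,x_0,x_0')$ is
$$\theta_k\,\frac{\big((1-x_0)(1-x_0')\big)^{k-1}}{(k-1)!^2}\,(dx_0+\delta_0)(dx_0'+\delta_0),\qquad k\ge1.\tag{2.3}$$

Under $\mathbb E_p$, take independent processes $\xi$ at $z$ and $\xi'$ at $z'$, with thicknesses $a$ and $a'$. Cut their label spaces into consecutive intervals of lengths $x_0,\dots,x_l$ and $x_0',\dots,x_l'$. For $1\le i\le l$, the $i$-th common loop consists of $2k_i$ independent bridges and the excursions with labels in the intervals of index $i$.

Mark the bridges as well, and let $\chi$ be the indicator that every common loop contains a marked piece. The loops through $z$ consist of the common loops and the rest of $\xi$, and symmetrically for $z'$. Write $V=V_{x_0}(\xi)$ and $V'=V_{x_0'}(\xi')$.

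**Lemma 2.1.** If $F\ge0$ depends on $z$ and on the total local times and crossing numbers of the loops through $z$, then
$$\mathbb E[F\,\mathcal M_a^K(dz)]=a^{-1}\mathrm{CR}(z)^a\,\mathbb E[V_1F(\xi)]\,dz.\tag{2.4}$$
If $F\ge0$ depends on $z,z'$, $(\ell_n(z))_n$ and $(\ell_n(z'))_n$, then
$$\mathbb E[F\,\mathcal M_a^K(dz)\mathcal M_{a'}^K(dz')]=\frac{\mathrm{CR}(z)^a\mathrm{CR}(z')^{a'}}{aa'}\int\Pi(dp)\,(aa'g^2)^k\,\mathbb E_p[\chi VV'F]\,dz\,dz'.\tag{2.5}$$

*Proof.* The independent soup in (Q1) almost surely misses $z$. Realise the $n$ added loops by giving each excursion of $\xi$ colour $i$ with probability $x_i$. The function $F$ does not depend on the colours.

The product in (Q1) is the conditional probability that every colour has a marked excursion. Given the marked, uncoloured process with $J_1=j$, that event has probability
$$\sum_{j_1+\dots+j_n=j,\ j_i\ge1}\frac{j!}{\prod j_i!}\prod x_i^{j_i}.$$
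By (2.1), integrating and summing as in (Q1) gives $w(j)$. This proves (2.4).

In (Q2), apply the same computation to the $n-l$ non-common loops at $z$, whose total proportion is $x_0$. Rescaling their proportions produces the factor $1/x_0$. The case $n=l$ gives the face $\{x_0=0\}$. Doing the same at $z'$ proves (2.5). ∎

## 3. Barrier estimates

### 3.1 The radial process

Write $\ell_n$ and $N_n$ for the total local times and crossing numbers of $\xi$, with $N_0=0$. Put $R_n=\sqrt{2\ell_n}$. By conformal invariance, their joint law $\mathbf P_a$ does not depend on $z$ or $D$.

A path of law $\mu^{x,z}/g(x,z)$ is Brownian motion $h$-transformed by $g(z,\cdot)$. In the clock $\int|\nabla g|^2dt$, its level is therefore a three-dimensional Bessel process run at speed $2$. If it reaches level $n$, its local time there is exponential with mean $n$. An $m$-large excursion is such a path after it first leaves $U_m(z)$.

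**Lemma 3.1.**

(a) The number of $m$-large excursions is Poisson with mean $am$. Computed from the $m$-small excursions alone, $(\ell_{m+n},N_{m+n})_{n\ge1}$ has law $\mathbf P_a$.

(b) $(R_n^2)_n$ has the law of $(n^2Z_{1/n})_n$, where $Z$ is a squared Bessel process of dimension $0$ started at $2a$.

(c) Given $(N_j)_j$, the variable $R_n^2$ is Gamma distributed with shape $N_{n-1}+N_n$ and scale $1$.

(d) $N_n$ is a sum of a Poisson$(an)$ number of independent geometric variables on $\{1,2,\dots\}$ with mean $n+1$.

*Proof.* (a) The $m$-small excursions are the excursions of the domain $U_m(z)$, whose level function is $g(z,\cdot)-m$.

(b) After an excursion first reaches level $m$, the reciprocal of its level is a time change of a standard Brownian motion started at $1/m$ and stopped at $0$. By a change of variables, $2\ell_n^z$ equals $n^2$ times the local time of that motion at $1/n$, for $n<m$.

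A Poisson$(am)$ number of such motions also arises from a linear Brownian motion run until its local time at $0$ is $2a$, by following its excursions after they reach $1/m$. The second Ray–Knight theorem [RY, Theorem XI.2.3] gives the claim, since $m$ is arbitrary.

(c) Observe each level process at its successive visits to distinct integers. In total, level $n$ is visited $N_{n-1}+N_n$ times. Each visit contributes an independent exponential local time of mean $1/2$. For Brownian motion this local time is independent of the exit side, by symmetry. The $h$-transform only reweights the exit side.

(d) From level $n+1$, the level process returns to $n$ with probability $n/(n+1)$. ∎

### 3.2 A random walk estimate

The combination of optional stopping and positive association below is borrowed from the theory of moving boundaries; see [DSW].

Let $(S_n)_{n\ge m}$ be a random walk with $\mathcal N(\delta,1)$ steps and $S_m=y$. Define
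$$q_\delta^\pm(m,y)=\mathbb P(S_n\pm n^\kappa\ge0\ \ \forall n\ge m),\qquad \mathcal E_m(y)=m^\kappa+m^{\kappa-1/2}y^+.$$

**Lemma 3.2.** For $m\ge1$, $y\in\mathbb R$ and $0<\delta\le1$,
$$\frac{q_\delta^+(m,y)}{2\delta}\le y^++C\mathcal E_m(y),\qquad \liminf_{\delta\to0}\frac{q^-_\delta(m,y)}{2\delta}\ge y^+-C\mathcal E_m(y).$$

*Proof.* Let $X_n=S_n\pm n^\kappa$, $\tau=\tau^\pm=\min\{n\ge m:X_n<0\}$ and $\Delta_n=(n+1)^\kappa-n^\kappa$. We may assume $X_m\ge0$. For the sign $+$ and $\delta\ge0$, the overshoot $|X_\tau|$, given $\tau$, is stochastically dominated by $|\mathcal N(0,1)|$.

First take $\delta=0$ and the sign $+$. Let $r_n=\mathbb P(\tau^+>n)$. Optional stopping gives
$$\mathbb E[X_n;\tau>n]\le Q_n:=X_m+1+\sum_{j=m}^{n-1}\Delta_jr_j.$$
By Harris's inequality, the left side is at least $r_n\mathbb EX_n^+\ge c\,r_n\sqrt{n-m}$. Hence
$$Q_{n+1}\le Q_n\big(1+C\Delta_n(n-m+1)^{-1/2}\big).$$
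Since $\sum_{n\ge m}\Delta_n(n-m+1)^{-1/2}\le Cm^{\kappa-1/2}$, we get
$$\sum_{n\ge m}\Delta_nr_n=Q_\infty-Q_m\le Cm^{\kappa-1/2}Q_m\le C\mathcal E_m(y).\tag{3.1}$$

Now take $\delta>0$ and either sign. Put $s_n=\mathbb E[e^{-2\delta X_n};\tau>n]$, which tends to $0$. We remove the drift by a change of measure, and use $n^\kappa-m^\kappa\le\sqrt{n-m}$ and $\tau^-\le\tau^+$. This gives
$$s_n\le\mathbb E[e^{-\delta X_n};\tau>n]\le e^{\delta\sqrt{n-m}-\delta^2(n-m)/2}\,r_n\le\sqrt e\,r_n.$$
Because $e^{-2\delta S_n}$ is a martingale,
$$\mathbb E[e^{-2\delta X_\tau};\tau<\infty]=e^{-2\delta X_m}+\sum_{n\ge m}(e^{\mp2\delta\Delta_n}-1)s_n.$$
By (3.1), the sum is at most $C\delta\mathcal E_m(y)$ in absolute value. The left side is at least $\mathbb P(\tau<\infty)$. For the sign $+$, it is at most $\mathbb P(\tau<\infty)+C\delta$. Both claims follow. ∎

### 3.3 Survival probabilities

Call a real sequence $b$ *regular* if $b_n=2n^2+O(n^{3/2-\varepsilon})$ for some $\varepsilon>0$. Let $p_a(b)=\mathbf P_a(\ell_n\le b_n\ \forall n\ge1)$. Define the decreasing events
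$$B_L^\pm=\{R_n\le2n\pm n^\kappa+L\ \ \forall n\ge1\},\qquad A_L=\{\sqrt{2N_n}\le2n+\tfrac12n^\kappa+L\ \ \forall n\ge1\}.$$
We identify $B^\pm_L$ with the corresponding regular sequences.

**Proposition 3.3.**

(i) $\mathbf P_a(B_L^+)\le CL(2-a)$.

(ii) For regular $b$, the limit $h(b)=\lim_{a\uparrow2}p_a(b)/(2-a)$ exists and is finite.

(iii) Let $b,b'$ be regular. Let $b^{(m)}$ equal $b$ at indices $n<m$ and $b'$ at the others. Then $h(b^{(m)})\to h(b)$ as $m\to\infty$.

(iv) $h(B_L^\pm)\sim L$ as $L\to\infty$.

*Proof.* Put $\gamma=\sqrt{2a}$ and $\delta=2-\gamma$, so that $2\delta\sim2-a$. By Lemma 3.1(b), we may set $R_t=t\sqrt{Z_{1/t}}$ for all $t>0$. Until $Z$ is absorbed at $0$,
$$\sqrt{Z_u}=\gamma+\widehat W_u-\tfrac12\int_0^uZ_s^{-1/2}ds$$
for a standard Brownian motion $\widehat W$. By time inversion, $W_t=t(\gamma+\widehat W_{1/t})$ is a Brownian motion with drift $\gamma$. Let $1/\sigma$ be the first time $Z$ hits $1$. Then
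$$R_t\le W_t^+\ \text{ for all }t,\qquad R_t\ge W_t-\tfrac12\ \text{ for }t\ge\sigma.\tag{3.2}$$
The walk $S_n=2n-W_n$ has $\mathcal N(\delta,1)$ steps.

*Proof of (i).* We claim that, for integers $m\ge0$,
$$\mathbb P(\sigma>m,\ R_n\le2n+n^\kappa+L\ \ \forall n>m)\le CL\delta e^{-cm}.\tag{3.3}$$
Suppose this event occurs with $j-1<\sigma\le j$. By (3.2), the event $E_j=\{\min_{[j-1,j]}W\le j+\frac12\}$ occurs, and $S_n+L+\frac12+n^\kappa\ge0$ for all $n\ge j$.

Since $\gamma\ge\sqrt2$, we have $\mathbb P(E_j)\le Ce^{-cj}$. The Markov property of $W$, Lemma 3.2 and Cauchy–Schwarz bound the probability of this case by
$$C\delta\,\mathbb E[(S_j^++L+j^\kappa);E_j]\le CL\delta e^{-cj}.$$
Summing over $j>m$ proves (3.3). The case $m=0$ is (i).

*Proof of (ii) and (iii).* In this part we may increase $\kappa<1/2$. We can thus assume that $b$ and $b'$ both satisfy $|\sqrt{2b_n}-2n|\le n^\kappa-1$ for $n\ge m_0$. Take $m\ge m_0$, and let $\tilde b$ be $b$ or $b^{(m)}$. Define
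$$\pi_m(y)=\mathbb P\big(\ell_n\le b_n\ \forall n<m\ \big|\ R_m=(2m-y)^+\big)$$
using the transition kernel of $Z$. This function does not depend on $a$. It is non-decreasing, by comparison of squared Bessel processes. The Markov property of $Z$ at time $1/m$ gives
$$p_a(\tilde b)=\mathbb E\big[\pi_m(2m-R_m);\ \ell_n\le\tilde b_n\ \forall n\ge m\big].$$
By (3.2), (3.3) and the Markov property of $W$,
$$\mathbb E[\pi_m(S_m)\,q_\delta^-(m,S_m)]\le p_a(\tilde b)\le\mathbb E[\pi_m(S_m+\tfrac12)\,q_\delta^+(m,S_m)]+C\delta e^{-cm}.$$

As $\delta\to0$, the density of $S_m$ converges to that of $Y\sim\mathcal N(0,m)$. Let $H_m=\mathbb E[\pi_m(Y)Y^+]$. Every non-decreasing $\pi\ge0$ satisfies $\mathbb E\pi(Y)\,\mathbb EY^+\le\mathbb E[\pi(Y)Y^+]$. Therefore
$$\mathbb E[\pi(Y)\mathcal E_m(Y)]\le Cm^{\kappa-1/2}\,\mathbb E[\pi(Y)Y^+].$$
Shifting the Gaussian density and splitting at $Y=m^{2/3}$ gives, as $m\to\infty$,
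$$\mathbb E[\pi_m(Y+\tfrac12)Y^+]\le\mathbb E[\pi_m(Y)Y^+e^{Y/(2m)}]\le(1+o(1))H_m+o(1).$$
Lemma 3.2 now yields
$$(1-o(1))H_m\le\liminf_{a\uparrow2}\frac{p_a(\tilde b)}{2-a}\le\limsup_{a\uparrow2}\frac{p_a(\tilde b)}{2-a}\le(1+o(1))H_m+o(1).$$
For $\tilde b=b$, the two middle terms are finite and independent of $m$. So $H_m$ is bounded, the middle terms agree, and $H_m\to h(b)$. Taking $\tilde b=b^{(m)}$ gives (iii).

*Proof of (iv).* By (3.2) and (3.3),
$$\begin{aligned}\mathbf P_a(B_L^-)&\ge\mathbb E\big[q^-_\delta(m,S_m+L);\ S_n+L\ge n^\kappa\ \forall n<m\big],\\ \mathbf P_a(B_L^+)&\le\mathbb E\big[q^+_\delta(m,S_m+L+\tfrac12)\big]+CL\delta e^{-cm}.\end{aligned}$$
Divide by $2\delta L$ and apply Lemma 3.2. Let $\delta\to0$, then $L\to\infty$, then $m\to\infty$. ∎

**Lemma 3.4.** We have $\mathbf P_a(A_L)\le CL(2-a)$. Moreover, $\limsup_{a\uparrow2}\mathbf P_a(A_L)/(2-a)\le(1+o(1))L$ as $L\to\infty$. Finally, for each $L$,
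$$\lim_{M\to\infty}\limsup_{a\uparrow2}\frac{\mathbf P_a(A_L\setminus B_M^-)}{2-a}=0.$$

*Proof.* A Gamma variable $X$ of shape $j$ satisfies $\mathbb P(\sqrt X>\sqrt j+u)\le e^{-u^2}$, by Chernoff's bound. Lemma 3.1(c) and a union bound therefore give, for $u\ge0$,
$$\mathbf P_a(A_L\setminus B^+_{L+u})\le\mathbf P_a(A_L)\sum_ne^{-(u+n^\kappa/2)^2}\le Ce^{-u^2}\mathbf P_a(A_L).$$
The first two claims follow from Proposition 3.3(i) and (iv), taking $u$ a large constant and $u=\sqrt L$ respectively.

For the last claim, apply Proposition 3.3(iii) with $b=B^+_{L+u}$ and $b'=B^-_{L+u}$. For $M\ge L+u+2m^\kappa$, the event defined by $b^{(m)}$ is contained in $B^+_{L+u}\cap B_M^-$. So the upper limit in question is at most $CLe^{-u^2}+h(b)-h(b^{(m)})$. Let $m\to\infty$, then $u\to\infty$. ∎

If $\xi$ satisfies $A_L$ or $B_L^+$, then its $m$-small excursions, with levels shifted by $m$, satisfy $A_{L+3m}$ or $B^+_{L+3m}$. By Lemma 3.1(a),
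$$\mathbb P(\text{the $m$-small excursions alone satisfy }A_L\text{ or }B_L^+)\le C(L+m)(2-a).\tag{3.4}$$
This event is independent of the $m$-large excursions.

## 4. A barrier valid at all points

For $0<s<t$, let $N(z;s,t)$ count the crossings of $\mathcal L$ from $\{g(z,\cdot)\ge t\}$ to $\{g(z,\cdot)\le s\}$. Thus $N_n(z)=N(z;n,n+1)$. The next lemma sharpens [ABJL, Lemma 7.9] by the same method.

**Lemma 4.1.** If $\eta=t-s\in[\frac12,1]$ and $0<y<\eta/s$, then $\mathbb E(1+y)^{N(z;s,t)}\le(1-ys/\eta)^{-C}$.

*Proof.* By conformal invariance, take $D=\mathbb D$ and $z=0$. Root each loop at its point of lowest level $u$. By [LW, Proposition 8], the loop measure is a constant times the integral over $u>0$ of the Brownian bubble measure in $\mathbb D$, with uniform root, scaled by $e^{-u}$.

The bubbles that reach level $u+\frac12$ have a finite mass that does not depend on $u$. From then on, a bubble is a Brownian motion conditioned to leave $e^{-u}\mathbb D$ at its root. The corresponding Poisson kernel varies by a bounded factor over levels at least $u+\frac12$.

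To make $j$ crossings, the bubble needs $u\le s$. It must reach level $t$, and then make $j-1$ round trips to level $s$. By gambler's ruin, with $x=s-u$, the loops with at least $j$ crossings have mass
$$m_j\le C\int_0^s\frac1{x+\eta}\Big(\frac x{x+\eta}\Big)^{j-1}dx.$$
Campbell's formula gives
$$\log\mathbb E(1+y)^{N(z;s,t)}=\theta y\sum_{j\ge1}(1+y)^{j-1}m_j\le C\int_0^s\frac{y\,dx}{\eta-yx}=-C\log(1-ys/\eta).\qquad∎$$

Let $\widetilde N_n(x)=N(x;n+\frac1{4n},n+1-\frac1{4n})$. Take $y=(1-\frac1{2n})\eta/s$ in the lemma. Then $1/\log(1+y)\le1+1/y\le n+C$, so
$$\mathbb P(\widetilde N_n(x)\ge r)\le(2n)^Ce^{-r/(n+C)}.\tag{4.1}$$

The function $\rho=e^{-g}$ is the pseudo-hyperbolic metric on $D$. Let $\mathcal Z_n$ be a maximal $\varepsilon_n$-separated set for $\rho$, where $\varepsilon_n=e^{-n}/(20n)$. The triangle inequality gives
$$\rho(x,z)\le\varepsilon_n\ \Longrightarrow\ N_n(z)\le\widetilde N_n(x).\tag{4.2}$$
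The $\rho$-balls of radius $\varepsilon_n/2$ around the points $x\in\mathcal Z_n$ are disjoint, and have area at least $\pi\varepsilon_n^2\mathrm{CR}(x)^2/4$. Hence
$$\sum_{x\in\mathcal Z_n}\mathrm{CR}(x)^2\le Cn^2e^{2n}.\tag{4.3}$$

Set $L(z)=L+\log(d/\mathrm{CR}(z))\ge L$.

**Proposition 4.2.** There are events $\Omega_L$, increasing in $L$, with $\mathbb P(\Omega_L^c)\le Ce^{-2L}$, on which
$$\sqrt{2N_n(z)}\le2n+\tfrac12n^\kappa+L(z)\quad\text{for all }z\in D,\ n\ge1.$$

*Proof.* By Koebe's distortion theorem, $|L(x)-L(z)|\le C_0$ when $\rho(x,z)\le\frac12$. Let $\Omega_L$ be the event that
$$\sqrt{2\widetilde N_n(x)}\le2n+\tfrac12n^\kappa+L(x)-C_0\quad\text{for all }n\ge1,\ x\in\mathcal Z_n.$$
By (4.2), it implies the stated bound.

To estimate its probability we may assume $L\ge C_0$. For $u\ge0$, we have $\frac{(2n+u)^2}{2(n+C)}\ge2n+2u-2C$. So (4.1) and (4.3) give
$$\mathbb P(\Omega_L^c)\le C\sum_nn^Ce^{-2n-n^\kappa-2L}\sum_{x\in\mathcal Z_n}\mathrm{CR}(x)^2\le Ce^{-2L}.\qquad∎$$

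## 5. First moments

On $\Omega_L$, the loops through any point $z$ satisfy $A_{L(z)}$. By (2.4), FKG, (2.2) and Lemma 3.4,
$$\mathbb E[\mathbf 1_{\Omega_L}\nu_a^K(dz)]\le\frac{\mathrm{CR}(z)^a}a\,\frac{\mathbb EV_1}{\Lambda^\theta}\,\frac{\mathbf P_a(A_{L(z)})}{2-a}\,dz\le CL\,\mathbf 1_D(z)\,dz.\tag{5.1}$$
For any event $E$ determined by $(\ell_n,N_n)_n$, Cauchy–Schwarz and FKG give
$$\mathbb E[V_1;A_L\cap E]\le\mathbb E[V_1^2;A_L]^{1/2}\,\mathbf P_a(A_L\cap E)^{1/2}\le C\Lambda^\theta\,\mathbf P_a(A_L)^{1/2}\,\mathbf P_a(A_L\cap E)^{1/2}.\tag{5.2}$$

Let $\mathcal G_M$ be the set of *good points*: those $z$ for which $(\ell_n(z))_n$ satisfies $B_M^-$. By (2.4), (5.2), Lemma 3.4 and dominated convergence,
$$\lim_{M\to\infty}\limsup_{a\uparrow2}\sup_K\mathbb E[\mathbf 1_{\Omega_L}\nu_a^K(D\setminus\mathcal G_M)]=0.\tag{5.3}$$

We also need the killing weight to concentrate on the barrier event, however small $2-a$ is compared with $1/K$. Put $\bar v(x)=x^{\theta-1}/\Gamma(\theta)$ for $x>0$, and $\bar v(0)=0$.

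**Lemma 5.1.** Fix $z\in D$, $x\in[0,1]$ and $M$. As $(a,K)\to(2,\infty)$,
$$\mathbb E\big[\,|\Lambda^{-\theta}V_x-\bar v(x)|;\ B_M^+\big]=o(2-a).$$

*Proof.* The case $x=0$ follows from Proposition 3.3(i). For $x>0$, $J_x$ is Poisson with mean asymptotic to $x\Lambda$. So $\Lambda^{-\theta}V_x\to\bar v(x)$ in $L^1$. The positive part of the difference is an increasing function, so FKG and Proposition 3.3(i) control its contribution.

The negative part is bounded. Outside the event $\{J_x\le(1-\varepsilon)x\Lambda\}$, it is at most $(1-(1-\varepsilon)^\theta)\bar v(x)+o(1)$.

Let $m=\lceil\Lambda\rceil$. The mean number of marked $m$-small excursions is at most
$$2K\mu^{z,z}(T;\ m\text{-small})=\frac K\pi\int_{U_m(z)}(g(z,y)-m)^2dy\le CKe^{-2m}\to0.$$
So the number of marked $m$-large excursions with label at most $x$ is also Poisson with mean asymptotic to $x\Lambda$. By (3.4) and independence,
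$$\mathbb P\big(J_x\le(1-\varepsilon)x\Lambda,\ B_M^+\big)\le Ce^{-c(\varepsilon,x)\Lambda}(M+m)(2-a)=o(2-a).$$
Let $\varepsilon\to0$. ∎

## 6. Second moments

Let $G$ be the event that $z$ and $z'$ are both in $\mathcal G_M$. Let $\Psi^K_{a,a'}(z,z')$ be the density of $\mathbb E[\mathbf 1_G\,\nu_a^K(dz)\nu_{a'}^K(dz')]$ given by (2.5).

Under $\mathbb E_p$, the event $G$ forces each of $\xi$ and $\xi'$ to satisfy $B_M^+$. So FKG gives
$$\mathbb E_p[VV';G]\le CM^2\Lambda^{2\theta}v(x_0)v(x_0')(2-a)(2-a').\tag{6.1}$$
By (2.3), the function $(4g^2)^kv(x_0)v(x_0')$ is $\Pi$-integrable for every $g$.

**Proposition 6.1.** Uniformly in $a,a',K$,
$$\Psi^K_{a,a'}(z,z')\le CM^2e^{2M}\,|z-z'|^{-2}\exp\big(-\big|\log|z-z'|\big|^\kappa\big).$$
The right side is integrable on $D\times D$.

*Proof.* Since $g=g(z,z')\le\log(d/|z-z'|)$, it suffices to prove $\Psi\le CM^2e^{2M}e^{2g-g^\kappa}$. For $g\le3$ this follows from (6.1).

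Suppose $g>3$. Let $n=\lfloor g-\log g\rfloor\ge1$ and $m=\lceil g\rceil$. Then $U_m(z)$ and $U_m(z')$ lie inside $U_n(z)$. Take $\lambda\in[0,1/n]$, and put $\phi=\lambda n/(1+\lambda n)\le\frac12$.

*Step 1: Laplace transforms.* Define $\Theta(x,y)=\mu^{x,y}(1-e^{-\lambda\ell_n^z})$. This function is symmetric and non-negative. By the strong Markov property, it is harmonic in each variable on $U_n(z)$.

For $x$ at level $n$, the local time under $\mu^{x,z}/n$ is exponential with mean $n$. So $\Theta(x,z)=\phi n$ there, and hence for all $x\in U_n(z)$. Harnack's inequality, with $r=e^{n-g}\le1/g$, gives
$$\Theta(z',z')\ge\frac{1-r}{1+r}\,\Theta(z,z')\ge\phi n-2.$$
Let $\ell^c$ be the total of $\ell_n^z$ over the common loops. Put $\alpha=a(1-x_0)$ and $\alpha'=a'(1-x_0')$. Campbell's formula for the excursions and independence of the $2k$ bridges give
$$\mathbb E_p[e^{-\lambda\ell^c}]\le e^4\,e^{-(\alpha+\alpha')\phi n}\,(1-\phi n/g)^{2k}.$$

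*Step 2: using the barrier.* Put $\Delta=M-n^\kappa$ and $\beta=2n+\Delta$. On $G$ we have $\ell^c\le\beta^2/2$.

On $G$, the $m$-small excursions of $\xi$ and of $\xi'$ also satisfy $B_M^+$. This last event is decreasing, and it is independent of $\ell^c$. FKG, (2.2) and (3.4) therefore give
$$\mathbb E_p[VV';G]\le C\Lambda^{2\theta}v(x_0)v(x_0')\,(M+g)^2(2-a)(2-a')\,e^{\lambda\beta^2/2}\,\mathbb E_p[e^{-\lambda\ell^c}].$$

*Step 3: summation.* Insert these bounds in (2.5) and use (2.3). We have
$$\sum_{k\ge1}\theta_k\frac{y^{2k-2}}{(k-1)!^2}\le C(1+y)^\theta e^{2y}.$$
Take $y=\sqrt{\alpha\alpha'}\,(g-\phi n)$. Since $2\sqrt{\alpha\alpha'}\le\alpha+\alpha'\le4$,
$$2y-(\alpha+\alpha')\phi n\le4(g-2\phi n)\le4(1-2\phi)n+4\log g+4.$$
Integrate over $x_0,x_0'$ and add the term $k=0$. This gives
$$\Psi\le CM^2g^C\exp\big(\tfrac12\lambda\beta^2+4(1-2\phi)n\big).$$

*Step 4: choice of $\lambda$.*

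- If $\Delta\le0$, take $\lambda=1/n$. The exponent is $2n+2\Delta+\Delta^2/(2n)$, and $|\Delta|\le n^\kappa$.
- If $0<\Delta<2n$, take $1+\lambda n=4n/\beta$. The exponent is $\beta(4n-\beta)/(2n)+2\Delta$.
- If $\Delta\ge2n$, take $\lambda=0$. The exponent is $4n$.

In each case the exponent is at most $2n+2\Delta+1\le2g+2M-2n^\kappa+1$. Finally, $g^Ce^{-2n^\kappa}\le Ce^{-g^\kappa}$. ∎

**Proposition 6.2.** Fix $M$ and $z\ne z'$ with $g(z,z')\notin\mathbb N$. Then $\Psi^K_{a,a'}(z,z')$ converges as $(a,a')\to(2,2)$ with $K$ fixed. It also converges as $(a,a',K)\to(2,2,\infty)$.

*Proof.* Write $\epsilon=(2-a)(2-a')$. By (6.1) and dominated convergence, it suffices to prove that $\epsilon^{-1}\Lambda^{-2\theta}\mathbb E_p[\chi VV';G]$ converges for each fixed $p$.

Take $m$ so large that $\overline{U_m(z')}$ avoids $z$ and all integer level sets around $z$, and likewise with the points exchanged. The *large pieces* are the bridges and the $m$-large excursions of $\xi$ and $\xi'$.

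*Claim: if $\Phi$ is a fixed bounded function of the large pieces, then $\epsilon^{-1}\mathbb E_p[\Phi;G]$ converges as $a,a'\to2$.*

Let $e_n$ be the contribution of the large pieces to $\ell_n(z)$. A bridge run towards $z$ has a three-dimensional Bessel level process. An excursion of $\xi$ is covered by two such paths, one of them time-reversed. An excursion of $\xi'$ stays at positive distance from $z$. Hence $e_n=O(n\log n)$ almost surely, by Borel–Cantelli. The same holds for the corresponding sequence $e_n'$ at $z'$.

Let $b$ be the sequence defining $B^-_M$. The small excursions at each point do not affect the constraints at the other. So, by Lemma 3.1(a), the conditional probability of $G$ given the large pieces is
$$\mathbf 1_{\{e_n\vee e_n'\le b_n\ \forall n\le m\}}\ p_a\big((b_{m+n}-e_{m+n})_n\big)\ p_{a'}\big((b_{m+n}-e'_{m+n})_n\big).$$
After division by $\epsilon$, this is bounded by (3.4), and it converges by Proposition 3.3(ii). The law of the large pieces depends on $a,a'$ only through the Poisson means $am$ and $a'm$, so it converges in total variation. This proves the claim.

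*Fixed $K$.* Compute $\chi VV'$ using only the marks on large pieces, and let $\Phi_m$ be the minimum of this quantity and $m$. Let $E_m$ be the increasing event that $VV'>m$ or some $m$-small excursion is marked. Then $0\le\chi VV'-\Phi_m\le VV'\mathbf 1_{E_m}$. By FKG,
$$\epsilon^{-1}\mathbb E_p[\chi VV'-\Phi_m;G]\le CM^2\,\mathbb E_p[VV';E_m].$$
The last expectation is at most its value at $a=a'=2$. That value tends to $0$ as $m\to\infty$, because only finitely many excursions are marked. The claim applied to $\Phi_m$ concludes this case.

*The case $K\to\infty$.* By Lemma 5.1 and independence of $\xi$ and $\xi'$, replacing $\Lambda^{-2\theta}VV'$ by $\bar v(x_0)\bar v(x_0')$ costs $o(\epsilon)$.

Next, $\chi=1$ when all bridges are marked. This event is independent of $\xi,\xi'$, and its probability tends to $1$. So replacing $\chi$ by $1$ also costs $o(\epsilon)$. The claim with $\Phi=1$ concludes the proof. ∎

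## 7. Proofs of the theorems

Write $\|X\|_L=\mathbb E[\mathbf 1_{\Omega_L}|X|]$. Convergence in $\|\cdot\|_L$ for all $L$ implies convergence in probability.

### Proof of Theorem 1

Let $f\in C(\overline D)$. By Propositions 6.1 and 6.2 and dominated convergence,
$$\mathbb E\big[(\nu_a^K(f\mathbf 1_{\mathcal G_M})-\nu_{a'}^K(f\mathbf 1_{\mathcal G_M}))^2\big]=\iint f(z)f(z')\big(\Psi^K_{a,a}-2\Psi^K_{a,a'}+\Psi^K_{a',a'}\big)\,dz\,dz'\to0$$
in both regimes of Proposition 6.2. With (5.3), this gives, in both regimes,
$$\|\nu_a^K(f)-\nu_{a'}^K(f)\|_L\to0.\tag{7.1}$$

For fixed $K$, (7.1) shows that $\nu_a^K(f)$ has a limit as $a\uparrow2$. Call it $\Lambda^{-\theta}\mathcal M_*^K(f)$.

For fixed $a$, (2.4) shows that the mean of $\nu_a^K(f)$ converges to that of $\mathcal M_a(f)/(2-a)$. By (1.1) and Scheffé's lemma applied to $f^\pm$, we get $\nu_a^K(f)\to\mathcal M_a(f)/(2-a)$ in $L^1$. Letting $K\to\infty$ in (7.1) shows that $\mathcal M_a(f)/(2-a)$ is Cauchy in every $\|\cdot\|_L$. Call its limit $\mathcal M_*(f)$.

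Now write
$$\|\nu_a^K(f)-\mathcal M_*(f)\|_L\le\|\nu_a^K(f)-\nu_{a'}^K(f)\|_L+\Big\|\nu_{a'}^K(f)-\frac{\mathcal M_{a'}(f)}{2-a'}\Big\|_L+\Big\|\frac{\mathcal M_{a'}(f)}{2-a'}-\mathcal M_*(f)\Big\|_L.$$
Choosing $a'$ fixed and close to $2$ shows that
$$\|\nu_a^K(f)-\mathcal M_*(f)\|_L\to0\quad\text{as }(a,K)\to(2,\infty).\tag{7.2}$$
Letting $a\uparrow2$ first gives $\Lambda^{-\theta}\mathcal M_*^K(f)\to\mathcal M_*(f)$.

Apply these results to a countable dense subset of $C(\overline D)$ containing $1$. The Riesz theorem then gives limiting random measures, and weak convergence in probability. By (5.1), the limits do not charge $\partial D$. ∎

### Proof of Theorem 2

**Items 2 and 3.** Divide by $2-a$ in (Q4), test against compactly supported functions, and let $a\uparrow2$.

**Item 1.** By (5.1), (7.2) and Proposition 4.2,
$$\mathbb P(\mathcal M_*(D)>t)\le Ce^{-2L}+CL/t.$$
Taking $L=\frac12\log t$ gives the moments of order $q<1$.

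Let $I=\frac1{2\Gamma(\theta)}\int_A\mathrm{CR}(z)^2dz$. As $(a,K)\to(2,\infty)$, we have $\Lambda^{-\theta}\mathbb EV_1\to1/\Gamma(\theta)$. So (5.1), (7.2) and Lemma 3.4 give $\|\mathcal M_*(A)\|_L\le(1+o(1))LI$ as $L\to\infty$. With $L=\frac12\log t$,
$$\mathbb E[\mathcal M_*(A)\wedge t]\le\|\mathcal M_*(A)\|_L+t\,\mathbb P(\Omega_L^c)\le(\tfrac12+o(1))\,I\log t.$$

For the lower bound, take a continuous $f$ with $0\le f\le\mathbf 1_A$, and let $X=\nu_a^K(f\mathbf 1_{\mathcal G_M})$. By (2.4), Lemma 5.1 and dominated convergence,
$$\mathbb EX\to\frac{h(B_M^-)}{2\Gamma(\theta)}\int f\,\mathrm{CR}^2\quad\text{as }(a,K)\to(2,\infty).$$
Also $\nu_a^K(f)\wedge t\ge X-X^2/t$. Proposition 6.1, followed by $f\uparrow\mathbf 1_A$, gives
$$\mathbb E[\mathcal M_*(A)\wedge t]\ge h(B_M^-)\,I-CM^2e^{2M}/t.$$
Take $M=(\frac12-\varepsilon)\log t$ and use Proposition 3.3(iv). This proves (1.2).

For a disc $U\subset D$, let $\mathcal M_{*,U}$ be the critical measure of the loops contained in $U$. Then $\mathcal M_{*,U}\le\mathcal M_*$, because the same inequality holds for $\mathcal M^K_a$ by definition.

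The probability that $\mathcal M_{*,U}=0$ is less than $1$ by (1.2), and it does not depend on $U$ by item 3. Disjoint discs give independent measures. Every non-empty open set contains infinitely many disjoint discs, so it is almost surely charged. A countable base completes the proof of item 1.

**Item 4.** We repeatedly pass bounds on open sets to the limit. To do so we use an almost surely convergent subsequence, the portmanteau theorem and Fatou's lemma.

*Crossing numbers.* Fix $s\in(\frac12,1)$ and let $O_n=\{z:N_n(z)<2n^2-n^{1+s}\}$. Crossings are between closed sets, and locally only finitely many loops contribute. So $N_n(\cdot)$ is upper semicontinuous and $O_n$ is open.

For $a$ close enough to $2$ that $an(n+1)\ge2n^2$, Lemma 3.1(d) and Chernoff's bound give
$$\mathbf P_a(N_n<2n^2-n^{1+s})\le e^{-cn^{2s-1}}.$$
This event depends only on the $n$-large excursions. By (2.4), (3.4) and (5.2),
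$$\|\mathcal M_*(O_n)\|_L\le C(L+n)e^{-cn^{2s-1}}.$$
This is summable in $n$. So almost surely, $\mathcal M_*$-almost every $z$ lies in only finitely many $O_n$. Proposition 4.2 gives the matching upper bound on $N_n(z)$.

*Lower bound on the mass of discs.* Fix a compact $Q\subset D$. Consider the points $x\in\mathcal Z_n$ with $\rho(x,Q)\le\varepsilon_n$ and $\widetilde N_n(x)\ge2n^2-n^{1+s}$. By (4.1) and (4.3), their expected number is at most $C_Qn^Ce^{n^s}$. So almost surely there are at most $e^{2n^s}$ of them for all large $n$.

By (4.2), their closed $\rho$-balls of radius $\varepsilon_n$ cover $Q\setminus O_n$. These balls have Euclidean diameter at most $2d\varepsilon_n$, which is less than $e^{-n}$ for large $n$. Those of mass below $e^{-3n^s}$ have total mass at most $e^{-n^s}$, which is summable. Hence, for $\mathcal M_*$-almost every $z\in Q$,
$$\mathcal M_*(D(z,e^{-n}))\ge e^{-3n^s}\quad\text{for all large }n.$$

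*Upper bound on the mass of discs.* Now fix $s\in(0,\kappa)$ and let $\varphi(r)=\exp(-|\log r|^s)$. For $r_0<1$, let $O$ be the set of $z\in D$ such that $\mathcal M_*(D(z,r))>\varphi(r)$ for some $r<r_0$. By Besicovitch's covering theorem, $O$ is covered by countably many such discs $D_i$, of radii $r_i$, with bounded overlap.

Write $\nu=\nu_a^K=\nu^{\rm g}+\nu^{\rm b}$, where $\nu^{\rm g}$ is the restriction to $\mathcal G_M$. If $\nu(D_i)>\varphi(r_i)$, then
$$\nu(D_i)\le2\nu^{\rm b}(D_i)+4\nu^{\rm g}(D_i)^2/\varphi(r_i),$$
because one of the two parts carries at least half of the mass.

Along an almost surely convergent sequence, the condition $\nu(D_i)>\varphi(r_i)$ eventually holds for any finite family of the $D_i$. Therefore
$$\mathcal M_*(O)\le C\liminf\Big(\nu^{\rm b}(D)+\iint_{|z-z'|<2r_0}\frac{\nu^{\rm g}(dz)\,\nu^{\rm g}(dz')}{\varphi(|z-z'|/2)}\Big).$$
Since $s<\kappa$, Proposition 6.1 shows that the mean of the double integral tends to $0$ as $r_0\to0$, uniformly in $a$ and $K$. Take $\|\cdot\|_L$ and let $r_0\to0$. Then let $M\to\infty$, using (5.3).

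We conclude that, for $\mathcal M_*$-almost every $z$, we have $\mathcal M_*(D(z,r))\le\varphi(r)$ for all small $r$. Since $\kappa<\frac12$ was arbitrary, the two bounds give the stated exponent.

*Infinitely many loops.* Let $O_{j,m}$ be the set of $z$ lying on fewer than $j$ loops that leave $U_m(z)$. It is open, for the same reason as $O_n$.

In (Q3), condition on $(x_i)$. The probability that one of the first $j$ loops has no $m$-large excursion is at most $je^{-mx_j}$. By (3.4) and Lemma 3.4,
$$\frac{\|\mathcal M_a(O_{j,m})\|_L}{2-a}\le CL\,\mathbb E\big[\min(1,jme^{-mx_j})\big].$$
The same bound holds for $\|\mathcal M_*(O_{j,m})\|_L$, and it tends to $0$ as $m\to\infty$. So, for every $j$, the points lying on fewer than $j$ loops form an $\mathcal M_*$-null set. ∎

### Proof of Theorem 3

On the support of $f$, we have $C_K/\Lambda\to\frac12$ uniformly. For $\alpha<1$, formula (2.4) gives $\mathbb E\mathcal M_\alpha^K(D)\le C\alpha^{(\theta\wedge1)-1}\Lambda^\theta$. Hence the first term of $\mathfrak m_2^K(f)$, and the part $\alpha<1$ of the integral, are $O(K^{-1/3})$ in $L^1$.

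In the remaining part, substitute $\alpha=2-u/\Lambda$. After multiplication by $\Lambda$, that part equals
$$\int_0^\Lambda u^\theta\,\nu^K_{2-u/\Lambda}(f_{u,K})\,du,\qquad f_{u,K}=f\,\mathrm{CR}^{u/\Lambda}\,e^{-uC_K/\Lambda}.$$
For fixed $u$, $f_{u,K}\to e^{-u/2}f$ uniformly. For all large $K$ and all $u$, we have $|f_{u,K}|\le\|f\|_\infty e^{-u/3}$. By (5.1), (7.2) and dominated convergence, the integral converges in every $\|\cdot\|_L$ to
$$\mathcal M_*(f)\int_0^\infty u^\theta e^{-u/2}\,du=2^{\theta+1}\Gamma(\theta+1)\,\mathcal M_*(f).\qquad∎$$

## References

[ABJL] É. Aïdékon, N. Berestycki, A. Jego, T. Lupu. Multiplicative chaos of the Brownian loop soup. *Proc. London Math. Soc.* 126 (2023), 1254–1393. arXiv:2107.13340.

[APS] J. Aru, E. Powell, A. Sepúlveda. Critical Liouville measure as a limit of subcritical measures. *Electron. Commun. Probab.* 24 (2019).

[B] N. Berestycki. An elementary approach to Gaussian multiplicative chaos. *Electron. Commun. Probab.* 22 (2017).

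[BKNSW] J. Barral, A. Kupiainen, M. Nikula, E. Saksman, C. Webb. Basic properties of critical lognormal multiplicative chaos. arXiv:1303.4548.

[DRSV1] B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. *Ann. Probab.* 42 (2014), 1769–1808.

[DRSV2] B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. *Comm. Math. Phys.* 330 (2014), 283–330.

[DSW] D. Denisov, A. Sakhanenko, V. Wachtel. First-passage times for random walks with non-identically distributed increments. arXiv:1611.00493.

[J] A. Jego. Critical Brownian multiplicative chaos. *Probab. Theory Related Fields* 180 (2021), 495–552.

[Ja] S. Janson. Bounds on the distributions of extremal values of a scanning process. *Stochastic Process. Appl.* 18 (1984), 313–328.

[JLQ] A. Jego, T. Lupu, W. Qian. Conformally invariant fields out of Brownian loop soups. arXiv:2307.10740.

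[LW] G. Lawler, W. Werner. The Brownian loop soup. *Probab. Theory Related Fields* 128 (2004), 565–588.

[RY] D. Revuz, M. Yor. *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, 1999.

[W] M. D. Wong. Tail universality of critical Gaussian multiplicative chaos. arXiv:1912.02755.
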